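\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\J}{\mathrm{J}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Tensor products of finitely presented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor product $A\otimes B$ of two lattices with zero is a
join-semilattice that may fail to be a lattice. G.~Gr\"atzer and
F.~Wehrung determined the finite lattices $A$ for which $A\otimes B$ is a
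lattice for \emph{every} $B$, and left open the problem for a given pair
$A$,~$B$. We solve this problem for all finitely presented lattices.

For such lattices, \emph{$A\otimes B$ is a lattice if{f}, up to symmetry,
one of four conditions holds: $A$ is finite and lower bounded; $A$ is
finite and join-semidistributive and $B$ does not contain $\FL(3)$; both
factors satisfy the ascending chain condition; both factors are
join-semidistributive and satisfy the descending chain condition.} In each
case $A\otimes B$ is capped.

The proof rests on new structure theorems. For example, a finitely
presented lattice with an infinite ascending chain has one that is produced
from three elements by a fixed recursion.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be lattices with zero, and let $A\otimes B$ be their tensor
product as join-semilattices with zero. R.~W. Quackenbush asked in 1985
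whether $A\otimes B$ must be a lattice. G.~Gr\"atzer and F.~Wehrung
\cite{GW99} showed that it need not be. They proved that, for finite $A$,
the tensor product of $A$ with the free lattice $\FL(3)$ is a lattice if{f}
$A$ is \emph{lower bounded}, that is, sharply transferable as a
join-semilattice. In that case $A\otimes B$ is a lattice for every $B$.
Wehrung \cite{We02} then proved that every lattice with the last property
is locally finite.

These results quantify over the second factor. The underlying problem,
which \cite{GW99} sets aside as out of reach, concerns a single pair:
\emph{when is $A\otimes B$ a lattice?} A sufficient condition is that
$A\otimes B$ be \emph{capped}, and this is also the hypothesis under which
the congruences of $A\otimes B$ are computed in \cite{GW00}. B.~Chornomaz
\cite{Ch14} showed that the condition is not necessary.

We solve the problem for \emph{finitely presented} lattices. This class
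includes the finite lattices, the free lattices over finite posets, and the
free products of finitely many finite lattices. Write ACC and DCC for the
ascending and the descending chain condition. The main result is
Theorem~\ref{T:main}:

\medskip

\emph{For finitely presented lattices $A$ and $B$, the tensor product
$A\otimes B$ is a lattice if{f} it is capped if{f} one of the following
holds, possibly after exchanging $A$ and~$B$:
\begin{itemize}
\item[\textup{(a)}] $A$ is finite and lower bounded.
\item[\textup{(b)}] $A$ is finite and join-semidistributive, and $\FL(3)$
does not embed into $B$.
\item[\textup{(c)}] $A$ and $B$ satisfy the ACC.
\item[\textup{(d)}] $A$ and $B$ are join-semidistributive and satisfy the
DCC.
\end{itemize}}

\medskip

Case (a) is the one found in \cite{GW99}. The theorem shows that, for a
fixed finitely presented $B$, there are only three possibilities for the
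class of finite lattices $A$ such that $A\otimes B$ is a lattice. It
consists of all finite lattices, of the join-semidistributive ones, or of
the lower bounded ones.

Most of the work concerns the structure of a single finitely presented
lattice. Call it \emph{tame} if it does not contain $\FL(3)$. H.~L. Rolf
\cite{Ro58} and I.~Rival and R.~Wille \cite{RW79} described the tame
lattices that are free over a poset by exhibiting their diagrams. We allow
arbitrary relations and study the ideals instead. We show that a finitely
presented lattice is tame if{f} it satisfies a nontrivial identity, and
that the nonprincipal ideals of a tame lattice fall into disjoint
\emph{stars}. This leads to our second main result,
Theorem~\ref{T:acc}:

\medskip

\emph{A finitely presented lattice satisfies the ACC if{f}, for all
elements $a_1$, $a_2$, $c$ with $(a_1\vee c)\wedge(a_2\vee c)=c$, the
sequence
\begin{equation}\label{E:her}
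 y_0=0,\qquad
 y_{n+1}=\bigl((y_n\vee a_1)\wedge c\bigr)\vee
         \bigl((y_n\vee a_2)\wedge c\bigr)
\end{equation}
is eventually constant.}

\medskip

Recursions of this kind occur in \cite{Ro58}, and in the work of
B.~J\'onsson and Rival \cite{JR79} on semidistributivity. The closest
earlier results that we know of find a ``herringbone'' or its dual in every
infinite, finitely generated lattice of finite width; see
\cite{PS81,RRS81}. We make no assumption on the width, and we treat the two
chain conditions separately, as the application to tensor products
requires.

Sections~\ref{S:tensor} and~\ref{S:fp} collect the tools and characterize
tame lattices. Stars are introduced in Section~\ref{S:ideals} and applied
to bi-ideals in Section~\ref{S:sections}. Section~\ref{S:acc} proves the
theorem on ascending chains, and Section~\ref{S:main} the theorem on tensor
products. Section~\ref{S:disc} gives an extension and two open problems.

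\section{Tensor products}\label{S:tensor}

We write $(x]$ and $[x)$ for principal ideals and filters, and $\Id L$ for
the ideal lattice of $L$. A lattice is \emph{join-semidistributive} if
$x\vee z=y\vee z$ implies $x\vee z=(x\wedge y)\vee z$.

Let $A$ and $B$ be lattices with zero. For $H\subseteq A\times B$ and
$a\in A$, the \emph{section} of $H$ at $a$ is
$H(a)=\{b\mid\langle a,b\rangle\in H\}$. The set $H$ is a \emph{bi-ideal}
if its sections are ideals, $H(0)=B$, and
\[
 H(a\vee a')=H(a)\cap H(a')\qquad\text{for all }a,a'\in A.
\]
This notion is symmetric in $A$ and $B$. The bi-ideal generated by
$\langle a,b\rangle$ is the \emph{pure tensor} $a\otimes b$, and
$A\otimes B$ is the join-semilattice of finitely generated bi-ideals. It is
\emph{capped} if each of its members is a union of finitely many pure
tensors.

We use the following results of Gr\"atzer and Wehrung. Part (i) is from
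\cite{GW00}. For the rest, see Lemma~2.1, Theorem~3, Corollary~5.4, and
Theorem~5 of \cite{GW99}.

\begin{proposition}\label{P:GW}
Let $A$ and $B$ be lattices with zero.
\begin{enumerate}
\item If $A\otimes B$ is capped, then it is a lattice, and the semilattices
of compact congruences satisfy
$\Conc(A\otimes B)\cong\Conc A\otimes\Conc B$.
\item If $A\otimes B$ is a lattice, then it remains one when a factor is
replaced by a homomorphic image, or by a sublattice that has a zero.
\item If $A$ is finite and $A\otimes B$ is a lattice, then $A\otimes B$ is
capped.
\item Let $A$ be finite. If $A$ is lower bounded, then $A\otimes B$ is
capped. If $A\otimes\FL(3)$ is a lattice, then $A$ is lower bounded.
\end{enumerate}
\end{proposition}

\section{Finitely presented lattices}\label{S:fp}

Throughout this section, $L$ is a finitely presented lattice. So is its
dual, and we use the duals of the results freely. Our reference for free
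lattices is \cite{FJN95}.

\subsection{Dean's theorem}
\emph{Whitman's condition} says that, for finite nonempty sets $S$ and $T$,
\begin{equation}
 \textstyle\bigwedge S\leq\bigvee T\ \text{ implies that some }s\in S
 \text{ is below }\bigvee T\text{ or some }t\in T\text{ is above }
 \bigwedge S.\tag{W}
\end{equation}
For a finite $Q\subseteq L$ containing $0$ and $1$, put
\[
 \textstyle\beta_Q(x)=\bigvee(Q\cap(x]),\qquad
 \alpha_Q(x)=\bigwedge(Q\cap[x)).
\]
Every finite subset of $L$ lies in a finite partial lattice $Q\subseteq L$
that generates $L$ freely. Hence R.~A. Dean's solution of the word problem
\cite{De64} (see also \cite[Chapter~XI]{FJN95}) gives the following.

\begin{proposition}\label{P:Dean}
Every finite subset of $L$ is contained in a finite generating set $Q$,
with $0,1\in Q$, such that:
\begin{enumerate}
\item \textup{(W)} holds for $S,T\subseteq L$ unless
$\bigwedge S\leq q\leq\bigvee T$ for some $q\in Q$.
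\item $\beta_Q$ preserves joins and $\alpha_Q$ preserves meets.
\end{enumerate}
\end{proposition}

We fix one such set $P$, and write $\alpha$ and $\beta$ for $\alpha_P$ and
$\beta_P$. For an ideal $I$, put $\beta(I)=\bigvee(P\cap I)$.

A homomorphism $\pi$ \emph{isolates} $x$ if $\pi^{-1}\{\pi(x)\}=\{x\}$. In
this case $x\leq y$ if{f} $\pi(x)\leq\pi(y)$, and dually. Part (i) of the
next lemma is well known; compare \cite{GHL81}.

\begin{lemma}\label{L:res}\hfill
\begin{enumerate}
\item Any finitely many elements of $L$ are isolated by a single
homomorphism onto a finite lattice.
\item Let $I$ be an ideal and let $d,s\in L$. If $x\wedge d\leq s$ for all
$x\in I$, then $t\wedge d\leq s$ for some upper bound $t$ of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Q$ as in Proposition~\ref{P:Dean}, containing the given elements.

(i) Since $\beta_Q(x\wedge y)=\beta_Q(\beta_Q(x)\wedge\beta_Q(y))$, the
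kernel of $\beta_Q$ is a congruence. So is the kernel of $\alpha_Q$. Factor
by their intersection.

(ii) Let $t=\alpha_Q(x)$ be the largest of the finitely many values of
$\alpha_Q$ on $I$. Then $t\wedge d=\alpha_Q(x\wedge d)\leq s$.
\end{proof}

\subsection{Canonical joinands}
We need a small part of R.~Freese's canonical form \cite{Fr89}. An element
$u$ of an ideal $I$ is \emph{join-prime in $I$} if $u\leq y\vee z$, with
$y,z\in I$, implies that $u\leq y$ or $u\leq z$.

\begin{lemma}\label{L:prime}
Let $I$ be an ideal, and let $x\in I$ be the value of a term over~$P$. Then
$x\leq\beta(I)\vee u_1\vee\dots\vee u_n$, where the $u_i$ are values of
subterms and are join-prime in $I$.
\end{lemma}

\begin{proof}
Induct on the term. The induction hypothesis handles joins, and also meets
$y\wedge z$ with $y$ or $z$ in $I$. If $x=y\wedge z$ with $y,z\notin I$ and
$x\nleq\beta(I)$, then $x$ is join-prime in $I$ by
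Proposition~\ref{P:Dean}(i).
\end{proof}

Let $\J_L(x)$ consist of the maximal elements among those that are
join-prime in $(x]$ and not below $\beta(x)$. By Lemma~\ref{L:prime}, this
set is finite and
\[
 \textstyle x=\beta(x)\vee\bigvee\J_L(x).
\]
The set $\M_L(x)$ is defined dually.

\begin{lemma}\label{L:rank}
If $m\in\M_L(x)$, $u\in\J_L(m)$, and $u\neq m$, then $x\nleq u$.
\end{lemma}

\begin{proof}
Let $|y|$ be the length of a shortest term for $y$. If $v\in\J_L(z)$ and
$v<y\leq z$, then Lemma~\ref{L:prime}, applied to $y\in(z]$, shows that $v$
is the value of a proper subterm of each term for $y$. So $|v|<|y|$. In
particular, $|u|<|m|$. By the dual statement, $x\leq u$ would give
$|m|<|u|$.
\end{proof}

\subsection{Tame lattices}
An \emph{$n$-grid} is a subset that is order-isomorphic to the square of an
$n$-element chain. A finite set is \emph{join-independent} if no member is
below the join of the others. A lattice has \emph{finite breadth} if the
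sizes of its join-independent subsets are bounded.

The next result is an analogue of the Tits alternative. Its proof uses only
classical tools.

\begin{theorem}\label{T:tame}
For a sublattice $S$ of a finitely presented lattice $L$, the following are
equivalent:
\begin{enumerate}
\item $\FL(3)$ does not embed into $S$.
\item For some $n$, there is no $n$-grid in $S$.
\item $S$ has finite breadth.
\item $S$ satisfies a nontrivial lattice identity.
\end{enumerate}
\end{theorem}

\begin{proof}
The joins of $2n$ join-independent elements include an $n$-grid, so (ii)
implies (iii). A lattice of breadth at most $n$ satisfies A.~Huhn's identity
\[
 \textstyle x\wedge\bigvee_{i=0}^ny_i
 =\bigvee_{j=0}^n\bigl(x\wedge\bigvee_{i\neq j}y_i\bigr),
\]
so (iii) implies (iv). Since $\FL(3)$ contains a free lattice of infinite
rank, (iv) implies (i).

Assume that (ii) fails, and let $\pi$ be a homomorphism onto a finite
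lattice that isolates the elements of $P$. By the product Ramsey theorem,
$\pi$ is constant on some $7$-grid $\{g_{ij}\mid 0\leq i,j\leq6\}$ of $S$.
The class of $\ker\pi$ containing this grid is a convex sublattice disjoint
from $P$, so it satisfies (W).

Put $x_i=g_{i,6}\wedge g_{6,6-i}$ for $1\leq i\leq5$. Since
$g_{i,6-i}\leq x_i$, these elements form an antichain. Their join is below
$g_{5,6}\wedge g_{6,5}$, so it is above no $g_{i,6}$ and no $g_{6,j}$. By
(W), the $x_i$ are join-independent.

Now put $z_i=x_i\vee x_4\vee x_5$ for $i=1,2,3$. These elements are
join-independent. By (W), $z_2\wedge z_3\leq z_1$ would put $x_4\vee x_5$
below a single $x_k$. So, by symmetry, the $z_i$ are also meet-independent.
By Whitman's criterion \cite[Chapter~I]{FJN95}, three elements that are
independent in both senses, in a lattice with (W), generate $\FL(3)$.
\end{proof}

A lattice is \emph{tame} if it is finitely presented and satisfies these
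conditions. Every finitely presented lattice with the ACC or the DCC is
tame.

\section{Ideals of tame lattices}\label{S:ideals}

\subsection{Stars}
For ideals $J\subseteq I$, we say that $J$ is \emph{bounded in} $I$ if $J$
has an upper bound in $I$. We write $J\lhd I$ if $J\subsetneq I$ and $J$ is
not bounded in $I$. In this case neither ideal is principal.

\begin{proposition}\label{P:star}
Let $J\lhd I$ be ideals of a tame lattice $L$.
\begin{enumerate}
\item $I=J\vee(a]$ for some $a$.
\item $J\cap(x]$ is bounded in $J$ for every $x\in I$.
\item $I$ covers $J$ in $\Id L$.
\item $J=I\cap(c]$ for some $c$.
\item There is no $I'$ with $I\lhd I'$, and no $J'\neq J$ with $J'\lhd I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise, for every $n$, there are $x_1<\dots<x_n$ in $I$ with
$x_{i+1}\notin J\vee(x_i]$. Choose $y_1<\dots<y_n$ in $J$ with
$y_{j+1}\nleq x_n\vee y_j$. The elements $x_i\vee y_j$ form an $n$-grid,
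contrary to Theorem~\ref{T:tame}.

(ii) Otherwise $J\cap(x]\lhd J$. By (i), $J\subseteq(x\vee a']$ for some
$a'\in J$, so $J$ is bounded in $I$.

(iii) Let $J\subsetneq N\subsetneq I$. Then $J\lhd N\lhd I$. Write
$N=J\vee(a]$, and choose $y_0\in J$ with $y_0\nleq a\vee\beta(N)$. Choose
$x\in I\setminus N$ above $a\vee y_0$. By (ii), there is $y\in J$ with
$N\cap(x]\subseteq(y\vee a]$. Finally, choose $z\in N$ above $a\vee y_0$
and not below $y\vee a$. Then
\[
 a\vee y_0\leq x\wedge z\leq y\vee a.
\]
Neither $x$ nor $z$ is below $y\vee a$, and $x\wedge z$ is below none of
$y$, $a$, and $\beta(N)$. This contradicts Proposition~\ref{P:Dean}(i).

(iv) Take $a$ as in (i). By (ii) and Lemma~\ref{L:res}(ii), $J$ has an
upper bound $c$ with $c\wedge a\in J$. Then $a\nleq c$, and (iii) applies.

(v) If $I\lhd I'$, then $J\lhd I'$ by (i), contradicting (iii).

Now let $J'\lhd I$ and $J'\neq J$. By (iii), $J\cap J'\subsetneq J$, so
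$J\cap J'$ is bounded in~$I$. Choose $a\in I$ above $J\cap J'$ and
$\beta(I)$, so large that $I=J\vee(a]=J'\vee(a]$. An element that is
join-prime in $I$ is below $a$ or lies in $J\cap J'$, so it is below $a$ in
either case. By Lemma~\ref{L:prime}, $I=(a]$, a contradiction.
\end{proof}

A \emph{center} is a nonprincipal ideal $Y$ such that $J\lhd Y$ holds for
no $J$. The \emph{tips} of $Y$ are the ideals $U$ with $Y\lhd U$. The
\emph{star} of $Y$ consists of $Y$ and its tips. By
Proposition~\ref{P:star}(v), the stars partition the nonprincipal ideals,
and
\begin{equation}\label{E:star}
 \text{if $U$ is in the star of $Y$, $J\subseteq U$, and
 $Y\nsubseteq J$, then $J$ is bounded in $U$.}
\end{equation}

\begin{corollary}\label{C:wqo}
A finitely presented lattice with the DCC or the ACC has no infinite
antichain. If it satisfies both conditions, then it is finite.
\end{corollary}

\begin{proof}
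Let $L$ satisfy the DCC. Given ideals $I_0\supsetneq I_1\supsetneq I_2$,
Proposition~\ref{P:star}(v) gives a principal ideal between $I_2$ and
$I_0$. So $\Id L$ satisfies the DCC.

Suppose that $I$ is minimal among the ideals containing an infinite
antichain, say~$X$. Let $\pi$ be a homomorphism onto a finite lattice that
isolates some $x\in X$. Then $\pi$ is constant on an infinite set
$X'\subseteq X\setminus\{x\}$. The ideal generated by $X'$ omits $x$,
contradicting the minimality of $I$.

The case of the ACC is dual. The last statement follows from Ramsey's
theorem.
\end{proof}

\subsection{Herringbones}

\begin{definition}
A \emph{herringbone} in a lattice with zero is a triple
$\langle a_1,a_2,c\rangle$ such that $(a_1\vee c)\wedge(a_2\vee c)=c$ and
the increasing sequence \eqref{E:her} is not eventually constant.
\end{definition}

Note that if $y_n=y_{n+1}=u$, then
\begin{equation}\label{E:fix}
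 u=(u\vee a_1)\wedge c=(u\vee a_2)\wedge c.
\end{equation}

\begin{lemma}\label{L:F3}
Let $x$, $y$, $z$ be the generators of $\FL(3)$, and put
$c=(x\vee y)\wedge(x\vee z)\wedge(y\vee z)$. Then $\langle x,y,c\rangle$ is
a herringbone.
\end{lemma}

\begin{proof}
Clearly $(x\vee c)\wedge(y\vee c)=c$. Free lattices are
meet-semidistributive, so \eqref{E:fix} would give $u=c$. Map $\FL(3)$ onto
the lattice of convex subsets of the chain $x<z<y$, sending each generator
to its singleton. Every $y_n$ goes to $\varnothing$, while $c$ goes
to~$\{z\}$.
\end{proof}

\begin{lemma}\label{L:tips}
If a star of a tame lattice $L$ has two distinct tips, then $L$ has a
herringbone.
\end{lemma}

\begin{proof}
Let $U_i=Y\vee(a_i]$, for $i=1,2$, be distinct tips of $Y$. Both cover $Y$.
So $U_1\cap U_2=Y$, and $Y$ is bounded in $U_1\vee U_2$ by
Proposition~\ref{P:star}(iii). Choose $y\in Y$ such that $\alpha(y)$ is an
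upper bound of $Y$. Enlarging the $a_i$ within the $U_i$, we may assume
that $y\leq a_1$ and that $a_1\vee a_2$ is an upper bound of $Y$.

The ideal $U_1\cap(a_2]=Y\cap(a_2]$ is bounded in $Y$. By
Lemma~\ref{L:res}(ii), $U_1$ has an upper bound $c_1\ngeq a_2$. Likewise,
$U_2$ has an upper bound $c_2\ngeq a_1$. Put $c=c_1\wedge c_2$. Then
$(a_1\vee c)\wedge(a_2\vee c)=c$ and $U_i\cap(c]=Y$. So all $y_n$ lie in
$Y$, and $y\leq y_1$.

Suppose that $u\in Y$ is above $y$ and satisfies \eqref{E:fix}. Each member
of $\M_L(u)$ is meet-prime in $[u)$, so it is above $c$ or above
$a_1\vee a_2$. Hence $u=\alpha(u)\wedge\bigwedge\M_L(u)$ is an upper bound
of $Y$. This is impossible, since $Y$ is not principal.
\end{proof}

\section{Bi-ideals with principal sections}\label{S:sections}

If a bi-ideal has a section in a star, we try to cut that section down
while keeping a bi-ideal. The only obstacle is the presence of two tips,
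and join-semidistributivity of the other factor lets us work with one tip
at a time.

\begin{lemma}\label{L:primeideal}
Let $A$ be finitely presented and join-semidistributive, and let
$S_0\subsetneq S$ be ideals of $A$. Then there is an ideal $T$ such that
$S_0\subseteq T\subsetneq S$ and $S\setminus T$ is closed under meets.
\end{lemma}

\begin{proof}
If some $u\notin S_0$ is join-prime in $S$, take
$T=\{x\in S\mid u\nleq x\}$. Otherwise $S=S_0\vee(\beta(S)]$ by
Lemma~\ref{L:prime}. Let $T$ be maximal among the ideals between $S_0$ and
$S$ that omit $\beta(S)$. For $x,y\in S\setminus T$, there is $t\in T$ with
$x\vee t=\beta(S)\vee t=y\vee t$. So $(x\wedge y)\vee t\geq\beta(S)$, and
$x\wedge y\notin T$.
\end{proof}

\begin{proposition}\label{P:cut}
Let $A$ be finitely presented and let $B$ be tame. Assume that $A$ is
join-semidistributive or that $B$ has no herringbone. If $H\in A\otimes B$
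has only finitely many distinct sections $H(a)$, then all of them are
principal.
\end{proposition}

\begin{proof}
Suppose that some section lies in the star of a center $Y$. The sets
\[
 S=\{a\mid Y\subseteq H(a)\},\qquad
 S_0=\{a\in S\mid Y\text{ is bounded in }H(a)\}
\]
are ideals of $A$, and $S\setminus S_0$ is the set of all $a$ such that
$H(a)$ is in the star.

There is an ideal $T$, with $S_0\subseteq T\subsetneq S$, such that the
sections $H(a)$, for $a\in S\setminus T$, have a largest member $U$.
Indeed, if $A$ is join-semidistributive, we apply
Lemma~\ref{L:primeideal}. If $B$ has no herringbone, then the star is a
chain by Lemma~\ref{L:tips}, and we take $T=S_0$.

Let $G$ be the set of elements of $A$ that are above some element of
$S\setminus T$. Then $G\cap T=\varnothing$, and $H(a)\subseteq U$ for all
$a\in G$. By \eqref{E:star}, the finitely many ideals $H(a)$ with
$a\in G\setminus S$ have a common upper bound $u_0\in U$. For $u\in U$
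above $u_0$, define
\[
 H_u=\{\langle a,b\rangle\in H\mid a\notin G\text{ or }b\leq u\}.
\]

We check that $H_u$ is a bi-ideal. Its sections are ideals, they decrease
as $a$ increases, and $H_u(0)=B$. Let $b\in H_u(a)\cap H_u(a')$. If
$b\leq u$, then $b\in H_u(a\vee a')$. Otherwise $a,a'\notin G$, and we must
show that $a\vee a'\notin G$. If $a\vee a'\in S$, then $a,a'\in T$, so
$a\vee a'\in T$. If $a\vee a'\in G\setminus S$, then $b\leq u_0$, which is
false.

The bi-ideal $H$ is the directed union of the $H_u$. It is finitely
generated, so $H=H_u$ for some $u$. Then $U\subseteq(u]$, a contradiction.
\end{proof}

\begin{corollary}\label{C:upper}
Let $L$ be a finitely presented lattice with no herringbone. For each
$y\in L$, the set $L\setminus[y)$ is a finite union of principal ideals.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:F3}, $L$ is tame. Let $\pi$ be a homomorphism onto a finite
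lattice $D$ that isolates $y$, and let $A$ be the dual of $D$. The set
\[
 H=\{\langle d,x\rangle\mid\pi(x)\leq d\text{ in }D\}
\]
is a bi-ideal of $A\times L$. Every bi-ideal of $A\times L$ is a sublattice
of $D\times L$, so $H$ is generated by the pairs $\langle\pi(p),p\rangle$
with $p\in P$. By Proposition~\ref{P:cut}, each $H(d)$ is principal.
Finally, $L\setminus[y)$ is the union of the $H(d)$ with $\pi(y)\nleq d$.
\end{proof}

\section{Ascending chains}\label{S:acc}

\begin{theorem}\label{T:acc}
A finitely presented lattice satisfies the ACC if{f} it has no herringbone.
\end{theorem}

One direction is trivial. For the other, we assume throughout this section
that $L$ is finitely presented, has no herringbone, and has a nonprincipal
ideal. In an ultrapower of $L$, we consider the elements that are
infinitely close to this ideal. None of them is a generator, so all of them
are reducible. On the other hand, the join-irreducible ones have lower
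covers. We shall see that these two facts are incompatible.

\subsection{A limit lattice}
By Lemmas~\ref{L:F3} and~\ref{L:tips}, $L$ is tame and each star has at
most one tip. Fix a center $Y$. Let $U$ be its tip if it has one, and let
$U=Y$ otherwise. For an ideal $I$, let $I^\uparrow$ be the filter of its
upper bounds in $L$.

Let $L^*\supseteq L$ be an ultrapower of $L$ by a nonprincipal ultrafilter
on $\omega$. The sets $\J_L(x)$ and $\M_L(x)$ are first-order definable,
and they have bounded size because $L$ has finite breadth. So they make
sense for $x\in L^*$. By {\L}o\'s's theorem,
Proposition~\ref{P:Dean}(i) and Lemma~\ref{L:rank} hold in $L^*$, and so
does Lemma~\ref{L:res}(ii) for definable ideals. For $x\in L^*$, put
\[
 I_x=\{s\in L\mid s\leq x\},\qquad F_x=\{t\in L\mid x\leq t\}.
\]
Corollary~\ref{C:upper} has three immediate consequences:
\begin{itemize}
\item Each ideal $I$ of $L$ is the set of lower bounds of $I^\uparrow$.
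\item For $x\in L^*$, the ideal $I_x$ is the set of lower bounds of $F_x$
in $L$.
\item Each nonzero join-irreducible element of $L$, and hence of $L^*$, has
a lower cover.
\end{itemize}

Define
\[
 E=\{x\in L^*\mid Y\subseteq I_x\text{ and }U^\uparrow\subseteq F_x\}.
\]
This is a convex sublattice of $L^*$. It contains the element represented
by an increasing cofinal sequence of $Y$. It is disjoint from $L$, since
$Y$ is not bounded in $U$.

\begin{lemma}\label{L:monad}
Let $x\in L^*$.
\begin{enumerate}
\item If $U^\uparrow\subseteq F_x$ and $x\notin E$, then $x$ is below an
element of $U$.
\item If $Y\subseteq I_x$ and $x\notin E$, then $x$ is above an element of
$Y^\uparrow$.
\item If $x\in E$, then $I_x\in\{Y,U\}$ and $F_x=I_x^\uparrow$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Y\nsubseteq I_x$, some $d\in F_x$ is not an upper bound of $Y$.
By \eqref{E:star}, $U\cap(d]$ has an upper bound $s\in U$. By
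Lemma~\ref{L:res}(ii), there is $t\in U^\uparrow$ with $t\wedge d\leq s$.
So $x\leq s$.

(ii) and (iii). Let $Y\subseteq I_x$, so that $F_x\subseteq Y^\uparrow$. If
$F_x$ has a lower bound $t\in Y^\uparrow$, then $t\leq x$. In this case
$x\notin E$, because $t\notin U$. Otherwise, by the dual of
Proposition~\ref{P:star}(iv),
$F_x=Y^\uparrow\cap[d)=(Y\vee(d])^\uparrow$ for some $d\in L$. Then
$I_x=Y\vee(d]$, and $Y$ is not bounded in $I_x$. So $I_x\in\{Y,U\}$,
$F_x=I_x^\uparrow$, and $x\in E$.
\end{proof}

If $U=Y$, put $K=E$; all mentions of $a$ and $c$ in the rest of this
section are then to be ignored. If $U\neq Y$, write $U=Y\vee(a]$ and
$Y=U\cap(c]$, and put
\[
 K=E\cup\{a\wedge c,\ a,\ c,\ a\vee c\}.
\]
By Lemma~\ref{L:monad}(iii), each element of $K$ is above $a$ or below $c$,
but not both. Moreover, $a\wedge c\in Y$ and $a\vee c\in U^\uparrow$. It
follows that $K$ is a sublattice of $L^*$, in which $a$ is a join-prime
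atom and $c$ is a meet-prime coatom.

From now on, irreducibility refers to $K$. Let $\cJ$ consist of $a$ and the
join-irreducible elements that lie in $E$.

\begin{lemma}
The lattice $K$ has the following properties.
\begin{itemize}
\item[\textup{(K1)}] $K$ satisfies \textup{(W)}.
\item[\textup{(K2)}] Each $x\in E$ is the join of a finite antichain
$\J(x)\subseteq\cJ$ of elements that are join-prime in $K\cap(x]$. Dually,
$x$ is the meet of a finite antichain $\M(x)\subseteq E\cup\{c\}$ of
elements that are meet-prime in $K\cap[x)$.
\item[\textup{(K3)}] Each $x\in E$ is a proper join or a proper meet, but
not both. If $m\in\M(x)\cap E$ and $u\in\J(m)$, then $x\nleq u$; and
dually.
\item[\textup{(K4)}] Each $u\in\cJ$ has a lower cover $u_*$, and there is
$\kappa(u)\in K$ such that, for $y\in K$,
\[
 y\leq\kappa(u)\quad\text{if{f}}\quad u\nleq y\vee u_*.
\]
We have $\kappa(a)=c$. If $u\in E$, then $u_*\in E$ and
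$\kappa(u)\in\M(u_*)\cap E$.
\item[\textup{(K5)}] Let $k=\kappa(w)\in E$, let $p\in\J(k)\cap E$, and let
$m\in\M(p)$ be above $k$. Then $m=\kappa(v)$ for some $v\in\cJ$.
\end{itemize}
\end{lemma}

\begin{proof}
(K1) If $\bigwedge S$ and $\bigvee T$ both lie in $E$, then no element of
$P$ is between them. If $\bigwedge S\notin E$, then it is the zero of $K$
or a member of $S$; and dually.

(K2) By Lemma~\ref{L:monad}(i), some $s\in U$ is above $\beta(x)$ and all
members of $\J_L(x)\setminus E$. Replacing $s$ by $s\wedge c$ if $x\leq c$,
we have $s\leq x$. As $x\notin L$, the set $\J_L(x)\cap E$ is not empty;
let $x'$ be its join. Then $x=s\vee x'$, and so $x=x'$ or $x=a\vee x'$. We
take $\J(x)=\J_L(x)\cap E$, with $a$ added if $x\neq x'$. The construction
of $\M(x)$ is dual, using Lemma~\ref{L:monad}(ii) and (iii).

(K3) As $x\notin P$, it is a proper join or a proper meet in $L^*$. Then
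$x\notin\J(x)$ or $x\notin\M(x)$, respectively, so the same holds in $K$.
By (W), $x$ is not both. In particular, $m$ is a proper join, so $u\neq m$.
If $x\leq u$, then $u\in E$, contrary to Lemma~\ref{L:rank}.

(K4) Let $u\in E$. Then $u\in\J_L(u)$, so $u$ is join-irreducible in $L^*$.
Its lower cover $u_*$ in $L^*$ is above $Y$, so it lies in $E$. Choose
$k\in\M(u_*)$ not above $u$. If $k=c$, then $u=u_*\vee a$ is a proper join;
so $k\in E$. If $y\in L^*$ is above $u_*$ but not above $u$, then
$y\wedge u=u_*\leq k$, whence $y\leq k$. So $\kappa(u)=k$ has the stated
property, even for all $y\in L^*$.

(K5) We may assume that $m\in E$. Let $n$ be the meet of the other members
of $\M(p)$. For each $y>m$ in $L^*$, we have $y\wedge n\nleq m$, so
$(y\wedge n)\vee k\geq w$. These elements $y\wedge n$ form a definable set
that is closed under meets. By the dual of Lemma~\ref{L:res}(ii), they have
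a lower bound $s$ with $s\vee k\geq w$. Since $s\leq n$, $s\nleq k$, and
$n\wedge m\leq k$, we have $s\nleq m$.

Thus $m\vee s$ is the least element of $L^*$ strictly above $m$, and it
lies in $E$. Take $v\in\J(m\vee s)$ not below $m$. Then
$v\nleq m\vee v_*$, so $m\leq\kappa(v)$. Equality holds because
$m\vee s\nleq\kappa(v)$.
\end{proof}

\subsection{Crossings}
We now work in $K$. For $k=\kappa(u)$, put $k^*=k\vee u$; this is the least
element strictly above $k$. The next two lemmas adapt standard facts from
the theory of covers in free lattices, due to Freese and J.~B. Nation
\cite{FN85}.

\begin{lemma}\label{L:kappa}
Let $x\in E$, $u\in\cJ$, and $y\in K$.
\begin{enumerate}
\item If $u\in\J(x)$, $y\leq x$, and $u\nleq y$, then $y\leq\kappa(u)$. If
$y\leq\kappa(u)$ and $x=u\vee y$, then $u\in\J(x)$.
\item If $\kappa(u)\in\M(x)$, $y\geq x$, and $y\nleq\kappa(u)$, then
$y\geq u$. If $y\geq u$ and $x=\kappa(u)\wedge y$, then
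$\kappa(u)\in\M(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the first case, $u\nleq y\vee u_*$ by join-primeness. In the second,
a member of $\J(x)$ that is not below $\kappa(u)$ must be below $u$, hence
equal to $u$.

(ii) By (i), $u$ is the least element that is below $\kappa(u)^*$ and not
below $\kappa(u)$; for $u=a$, this is clear directly. Now argue dually.
\end{proof}

We say that $u,v\in\cJ$ \emph{cross} if $u\leq\kappa(v)$ and
$v\leq\kappa(u)$. By Lemma~\ref{L:kappa}(i), distinct members of $\J(x)$
cross. Conversely, if $x$ is the join of two or more pairwise crossing
elements, then these elements form $\J(x)$.

\begin{lemma}\label{L:FN}\hfill
\begin{enumerate}
\item Let $w\in\cJ\cap E$ and $m\in\M(w)\cap E$. Exactly one $v\in\J(m)$ is
not below $w$. It satisfies $m=v\vee w_*$, $v\nleq\kappa(w)$, and
$w\vee\kappa(w)\leq\kappa(v)$.
\item Let $k=\kappa(w)\in E$ and $p\in\J(k)\cap E$. Exactly one $n\in\M(p)$
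is not above $k$. It satisfies $p=n\wedge k^*$, and the other members of
$\M(p)$ are above $k^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $v\in\J(m)$ not below $\kappa(w)$. Then
$\bigwedge\M(w)\leq v\vee w_*\leq m$. By (W) and (K3), a member of $\M(w)$
is below $v\vee w_*$, so $m=v\vee w_*$. The other members of $\J(m)$ are
therefore below $w_*$. Since $m\neq w$, we have $v\nleq w$, and so
$w\leq\kappa(v)$.

If $w\leq v_*\vee w_*$, the same argument gives $m=v_*\vee w_*$,
contradicting the join-primeness of $v$. Thus $v_*\leq\kappa(w)$, whence
$\kappa(w)\leq\kappa(v)$.

(ii) Choose $n\in\M(p)$ not above $w$. By Lemma~\ref{L:kappa}(i),
$n\wedge k^*\leq k=\bigvee\J(k)$. By (W) and (K3), $n\wedge k^*$ is below a
member of $\J(k)$, which must be $p$. The rest follows by meet-primeness.
\end{proof}

\begin{lemma}\label{L:exit}
Let $x\in E$, and let $Z\subseteq E\cup\{c\}$ be a finite nonempty set with
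no member below $x$. If two members of $\J(x)$ are not below
$b=x\wedge\bigwedge Z$, then $b$ is below a member of $\J(x)$.
\end{lemma}

\begin{proof}
Otherwise (W) gives $m\in\M(b)$ with $m\leq x$. Since $m$ is meet-prime in
$K\cap[b)$, we get $m=x$. As $b<x$, the element $b$ is a proper meet. So
$b\in\cJ\cap E$, and Lemma~\ref{L:FN}(i) is contradicted.
\end{proof}

\begin{lemma}\label{L:cross}
If $q$ and $l$ cross, then one of the following holds:
\[
 \kappa(q)\leq q\vee l,\qquad\kappa(l)\leq q\vee l,\qquad
 \kappa(l)\in\M(q),\qquad\kappa(q)\in\M(l).
\]
Here the third condition includes $q\in E$, and the fourth includes
$l\in E$.
\end{lemma}

\begin{proof}
Suppose not, and put $b=\kappa(q)\wedge\kappa(l)\wedge(q\vee l)\in E$. Then
$q_*,l_*\leq b$. By Lemma~\ref{L:kappa}(ii), $\kappa(q),\kappa(l)\in\M(b)$,
so $b\in\cJ$.

We define elements $v$ and $n$. If $b\nleq q$, put $v=q$ and $n=q\vee b$.
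If $b\leq q$, then $q\in E$ and $b=q_*$. In this case, choose $n\in\M(q)$
not above $l$. As $n\geq l_*$, we have $n\leq\kappa(l)$. By assumption
$n\neq\kappa(l)$, so $n\in E$. Let $v$ be the member of $\J(n)$ that is not
below $q$.

In both cases, by Lemma~\ref{L:FN}(i),
\[
 q\leq n=v\vee b\leq\kappa(l),\qquad b\nleq v,\qquad
 \kappa(q)\leq\kappa(v),
\]
and $n$ is above none of $\kappa(q)$, $\kappa(l)$, and $q\vee l$. By (W),
$b\nleq v\vee b_*$, that is, $v\leq\kappa(b)$. Symmetrically, there is
$v'\in\cJ$ with $v'\leq\kappa(q)\wedge\kappa(b)$ and
$\kappa(l)\leq\kappa(v')$.

The elements $v$, $v'$, and $b$ cross pairwise, so they form $\J(x)$, where
$x=v\vee v'\vee b$. If $\kappa(q)\leq x$, then $\kappa(q)\in E$ and $b$ is
below a member of $\J(\kappa(q))$, contrary to (K3). Hence
$\kappa(v)\nleq x$, and likewise $\kappa(v')\nleq x$.

By Lemma~\ref{L:exit}, applied to $q\vee l$, we may assume that $b\leq q$.
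Then $q\leq x\wedge\kappa(v)\wedge\kappa(v')$, while $q$ is below none of
$v$, $v'$, and $b$. This contradicts Lemma~\ref{L:exit}, applied to~$x$.
\end{proof}

\begin{corollary}\label{C:square}
Let $k,k'\in E$ be values of $\kappa$. Suppose that $q\in\J(k)$ and
$l\in\J(k')$ cross, that $l\leq k$, and that $q\leq k'$. Then
\[
 k^*\wedge\kappa(l)\leq q\vee l\qquad\text{or}\qquad
 (k')^*\wedge\kappa(q)\leq q\vee l.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{L:cross} and symmetry, it suffices to consider the case
$\kappa(l)\in\M(q)$. As $\kappa(l)\ngeq k$, Lemma~\ref{L:FN}(ii) gives
$k^*\wedge\kappa(l)=q$.
\end{proof}

Call $e\in\cJ\cap E$ \emph{active} if it crosses some element. In this case
$e_*=e\wedge\kappa(e)$ is a proper meet. By Lemma~\ref{L:FN}(i), applied to
$e_*$, exactly one member of $\J(\kappa(e))$ is not below $e$. We denote it
by $\psi(e)$. Since $\kappa(e)$ is a proper join, $\J(\kappa(e))$ has at
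least one further member.

\begin{lemma}\label{L:psi}
If $e$ is active, then $e$ crosses $\psi(e)$. Hence
$\J(\kappa(e)^*)=\{e,\psi(e)\}$.
\end{lemma}

\begin{proof}
Put $k=\kappa(e)$ and $p=\psi(e)$, so that $k^*=e\vee p$. Suppose that
$e\nleq\kappa(p)$, that is, $p\leq e\vee p_*$. Then $p\neq a$. By (W), a
member of $\M(p)$ is below $k^*$, and by Lemma~\ref{L:FN}(ii) it equals
$k^*$. By (K5), $k'=k^*$ is a value of $\kappa$.

Choose $q\in\J(k)\setminus\{p\}$ and $l\in\J(k')\setminus\{e\}$. Then
$q\leq e\leq\kappa(l)$ and $l\leq p\leq\kappa(q)$, so $q$ and $l$ cross. By
(K3), $l\neq p$. Now $e\nleq q\vee l$, because $q\vee l\leq k$. Also
$p\nleq q\vee l$, because $p$ is join-prime in $K\cap(k]$. This contradicts
Corollary~\ref{C:square}.
\end{proof}

\begin{lemma}\label{L:two}
No three elements of $\cJ$ cross pairwise. Consequently, $E\cup\{c\}$ has
no three meet-independent elements, and $|\J(x)|\leq2$ and $|\M(x)|\leq2$
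for all $x\in E$.
\end{lemma}

\begin{proof}
Let $u_1$, $u_2$, $u_3$ cross pairwise, let $x$ be their join, and put
$k_i=\kappa(u_i)$. If $k_i\leq x$, then $x=k_i^*$, contrary to
Lemma~\ref{L:psi}. So Lemma~\ref{L:exit} gives
\[
 u_j=x\wedge k_i\wedge k_h\qquad\text{whenever }\{h,i,j\}=\{1,2,3\}.
\]
Thus the $u_j$ lie in $E$ and have the same lower cover
$b=x\wedge k_1\wedge k_2\wedge k_3$. Put $p_i=\psi(u_i)$. Then
$k_i=p_i\vee b$, and $b\nleq p_i$ by (K3).

For $i\neq j$, choose $v_{ij}\in\J(k_i\vee k_j)$ not below $k_j$. Since
$k_i\vee k_j=p_i\vee k_j$, we have $v_{ij}\leq p_i$. Moreover,
$v_{ij}\nleq k_h$ for the third index $h$. For otherwise
\[
 x\wedge k_i\wedge k_h=u_j\leq v_{ij}\vee b\leq k_i\wedge k_h,
\]
and (W) gives $u_j\leq v_{ij}$, whence $b\leq p_i$.

It follows that the three joins $k_i\vee k_j$ are not all equal. So we may
assume that $k_3\nleq y=k_1\vee k_2$. Neither $v_{12}$ nor $v_{21}$ is
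below $k_3$. By Lemma~\ref{L:exit}, $y\wedge k_3$ is below a member of
$\J(y)$, hence below $k_1$ or $k_2$. But $u_1\vee u_2\leq y\wedge k_3$, a
contradiction.

So $|\J(x)|\leq2$ for all $x\in E$. The pairwise meets of three
meet-independent elements of $E\cup\{c\}$ would be join-independent
elements of $E$, and their join $x$ would have $|\J(x)|\geq3$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{T:acc}]
Call $e\in E$ \emph{good} if $e\in\J(\kappa(w))$ for some active~$w$. Good
elements are active. They exist, because $E$ contains a proper join: if
$x\in E$ is not one, then $\kappa(x)$ is.

\smallskip
\emph{Step 1. Some good element $e$ has $\psi(e)\in E$.}
Suppose that $\psi(e)=a$ for all good $e$. Then $a\in\J(\kappa(w))$ for
every active $w$. For otherwise, the two members of $\J(\kappa(w))$ and $a$
would cross pairwise.

Take a good $e$, and write $\J(\kappa(e))=\{a,q\}$. By
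Lemma~\ref{L:FN}(ii), $q=n\wedge\kappa(e)^*$ with $n\in\M(q)$. Neither $a$
nor $e$ is below $n$, while $e\leq c$. So $n<c$, and $n\in E$ is a proper
join. By Lemma~\ref{L:two}, some $w\in\J(n)$ does not cross $a$. This $w$
is active and below $c=\kappa(a)$. Hence $a\nleq\kappa(w)$, a
contradiction.

\smallskip
Fix such an $e$, and an active $w$ with $e\in\J(\kappa(w))$. Put
\[
 p=\psi(e),\qquad k_0=\kappa(w),\qquad k=\kappa(e),\qquad k'=\kappa(p),
\]
and write
\[
 \J(k_0)=\{e,j\},\qquad\J(k)=\{p,q\},\qquad\J(k')=\{\psi(p),l\}.
\]
Then $j\leq k$, $q<e$, and $l<p$. By Lemma~\ref{L:psi}, $e\leq k'$. By
Lemma~\ref{L:FN}(ii) and (K5), $\M(e)=\{m,n\}$, where
\[
 e=n\wedge k_0^*,\qquad k_0^*\leq m=\kappa(v)\quad\text{for some }v\in\cJ.
\]
Note that $j\nleq n$. By Lemma~\ref{L:kappa}(ii), $v\leq n$.

\smallskip
\emph{Step 2. $l\leq e$.}
Otherwise $e\leq\kappa(l)$ by Lemma~\ref{L:kappa}(i). Also
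$p\leq\kappa(q)$, so $q$ and $l$ cross. Since $q\vee l\leq k\wedge k'$,
neither $e$ nor $p$ is below $q\vee l$. This contradicts
Corollary~\ref{C:square}.

\smallskip
\emph{Step 3. $k\leq m$.}
We have $m\wedge n=e\nleq k$. Since $j\leq k\wedge m$, we also have
$k\wedge m\nleq n$. By Lemma~\ref{L:two}, $k\wedge n\leq m$, so
$k\wedge n=e_*$.

Suppose that $k\nleq m$. Then $m\neq c$, as $c$ is meet-prime. By (W),
$e_*$ is below a member of $\J(m)$. By Lemma~\ref{L:FN}(i), a member of
$\J(m)$ is below $e_*$. Hence $e_*\in\J(m)$. Now $k\in\M(e_*)$ is not above
$m=\kappa(v)$, so Lemma~\ref{L:FN}(ii) gives $e_*=k\wedge m^*\geq j$. This
is false.

\smallskip
\emph{Step 4. $n\leq k'$.}
We have $m\wedge n=e\leq\psi(p)\vee l$. Here $e\nleq\psi(p)$ by Step~2, and
$e\nleq l$ since $l\leq k$. By Step~3, $p\leq m$, so $m\nleq k'$. Now
apply~(W).

\smallskip
\emph{Step 5. The element $z=k_0^*\wedge k'$ is not below $n$.}
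It suffices to show that $z\nleq e$. Note that $k_0\leq k^*$ and
$\J(k^*)=\{e,p\}$. If $p\nleq k_0$, then $k_0\leq k'$ by
Lemma~\ref{L:kappa}(i), so $j\leq z$. If $p\leq k_0$, then $k_0=k^*$ and
$j=p$. In this case $w\nleq k$, so $w$ does not cross $e$. By
Lemma~\ref{L:psi}, $w$ crosses $p$, and so $w\leq z$. Neither $j$ nor $w$
is below $e$.

\smallskip
\emph{Step 6.}
Put $x=v\vee p\vee e$. By Steps 3 and~4, $p\vee e\leq\kappa(v)$ and
$v\vee e\leq\kappa(p)$. So $\J(x)=\{v,p\}$, by Lemmas~\ref{L:kappa}(i)
and~\ref{L:two}. Since $k_0\leq x$ and $v\nleq k_0$, we have
$k_0^*\leq x$. Therefore
\[
 e\leq z\leq x\wedge m\wedge k'.
\]
The right side is not below $p$, and by Step~5 it is not below $v$. By
Lemma~\ref{L:exit}, $k'\leq x$ or $m\leq x$.

If $k'\leq x$, then $x=(k')^*$, so $\psi(p)=v$ by Lemma~\ref{L:psi}. Then
$k'=v\vee l\leq v\vee e\leq n$, contradicting Step~5.

If $m\leq x$, then $v\in E$ and $x=m^*$, so $\psi(v)=p$. Thus $p$ is the
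member of $\J(m)$ that is not below $e$. By Lemma~\ref{L:FN}(i),
$p\nleq\kappa(e)$, which is false. This completes the proof.
\end{proof}

\section{The characterization}\label{S:main}

A single obstruction accounts for the chain conditions in the main theorem.

\begin{proposition}\label{P:obst}
Let $A$ and $B$ be finitely presented. If $A\otimes B$ is a lattice and $B$
fails the ACC, then $A$ is join-semidistributive and satisfies the DCC.
\end{proposition}

\begin{proof}
\emph{First let $A$ be finite.} If $A$ is not join-semidistributive, then
it has elements with
\[
 e=e_1\vee d=e_2\vee d>d\geq e_1\wedge e_2.
\]
By Theorem~\ref{T:acc}, $B$ has a herringbone $\langle b_1,b_2,c\rangle$.
Let $Y$ be the nonprincipal ideal generated by its sequence \eqref{E:her},
and put $U_i=Y\vee(b_i]$. Then $U_i\cap(c]=Y$. Consider
\[
 H=(e_1\otimes b_1)\vee(e_2\otimes b_2)\vee(d\otimes c).
\]
If $y\in H(e)$, then $(y\vee b_i)\wedge c\in H(e_i)\cap H(d)=H(e)$. So
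$Y\subseteq H(e)$.

For $x\leq e$, let $C(x)$ be the set of those of $e_1$, $d$, $e_2$ that are
above $x$. It is never $\{e_1,e_2\}$. Assign ideals to the seven possible
sets by
\[
 \varnothing\mapsto Y,\quad\{e_i\}\mapsto U_i,\quad\{d\}\mapsto(c],\quad
 \{e_i,d\}\mapsto(b_i\vee c],\quad\{e_1,d,e_2\}\mapsto B.
\]
This assignment preserves intersections, because $U_i\cap(c]=Y$ and
$(b_1\vee c)\wedge(b_2\vee c)=c$. Let $H'(x)$ be the ideal assigned to
$C(x)$ if $x\leq e$, and let $H'(x)=\{0\}$ otherwise. Then $H'$ is a
bi-ideal containing $H$, and $H'(e)=Y$.

So $H(e)=Y$ is not principal, and $A\otimes B$ is not capped. This
contradicts Proposition~\ref{P:GW}(iii).

\emph{Now let $A$ be arbitrary.} By the first case and
Proposition~\ref{P:GW}(ii), all finite homomorphic images of $A$ are
join-semidistributive. By Lemma~\ref{L:res}(i), so is~$A$.

Suppose that $A$ fails the DCC. By the dual of Theorem~\ref{T:acc}, there
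are $a_1,a_2,d\in A$ such that the sequence
\[
 z_0=1,\qquad
 z_{n+1}=\bigl((z_n\wedge a_1)\vee d\bigr)\wedge
         \bigl((z_n\wedge a_2)\vee d\bigr)
\]
is strictly decreasing. All $z_n$ are strictly above
$d'=(a_1\wedge a_2)\vee d$. Pass to a finite homomorphic image in which
$d'$ is isolated. There the sequence becomes constant, with a value $z>d'$.
So $(z\wedge a_1)\vee d=z=(z\wedge a_2)\vee d$, while
$(z\wedge a_1\wedge a_2)\vee d=d'$. This contradicts
join-semidistributivity.
\end{proof}

\begin{theorem}\label{T:main}
For finitely presented lattices $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A\otimes B$ is a lattice.
\item $A\otimes B$ is capped.
\item One of the following holds, possibly after exchanging $A$ and $B$:
\begin{itemize}
\item[\textup{(a)}] $A$ is finite and lower bounded.
\item[\textup{(b)}] $A$ is finite and join-semidistributive, and $B$ is
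tame.
\item[\textup{(c)}] $A$ and $B$ satisfy the ACC.
\item[\textup{(d)}] $A$ and $B$ are join-semidistributive and satisfy the
DCC.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:GW}(i), (ii) implies (i).

(i) \emph{implies} (iii). If (c) fails, we may assume that $B$ fails the
ACC. By Proposition~\ref{P:obst}, $A$ is join-semidistributive and
satisfies the DCC. If $A$ also fails the ACC, then the same holds for $B$,
and we have (d). Otherwise $A$ is finite, by Corollary~\ref{C:wqo}. If $B$
is tame, we have (b). If not, then $A\otimes\FL(3)$ is a lattice and we
have (a), by Proposition~\ref{P:GW}(ii) and (iv).

(iii) \emph{implies} (ii). Case (a) is Proposition~\ref{P:GW}(iv). For the
other cases, let $H\in A\otimes B$.

In case (b), Proposition~\ref{P:cut} gives $H(a)=(b_a]$ for each $a\in A$.
So $H$ is the union of the finitely many pure tensors $a\otimes b_a$.

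In case (c), the duals of $A$ and $B$ are well-quasi-ordered, by
Corollary~\ref{C:wqo}. So is their product. Hence $H$ has finitely many
maximal elements, and each element of $H$ is below one of them.

In case (d), $A\times B$ is well-quasi-ordered, for the same reason. A
hereditary subset of a well-quasi-ordered set is a finite union of upward
directed hereditary subsets. Thus $H$ is a finite union of products
$I_r\times J_r$ of ideals. Each $H(a)$ is an ideal and a union of some of
the $J_r$, so it is one of the $J_r$. Both factors are tame. By
Proposition~\ref{P:cut}, the sections $H(a)$ are finitely many principal
ideals $(b_1]$, \dots, $(b_n]$. By symmetry, each set
$\{a\mid\langle a,b_i\rangle\in H\}$ is a principal ideal $(a_i]$. Then $H$
is the union of the $a_i\otimes b_i$.
\end{proof}

\begin{corollary}\label{C:three}
Let $B$ be finitely presented. The finite lattices $A$ for which
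$A\otimes B$ is a lattice are:
\begin{enumerate}
\item all finite lattices, if $B$ satisfies the ACC;
\item the join-semidistributive ones, if $B$ is tame and fails the ACC;
\item the lower bounded ones, if $B$ is not tame.
\end{enumerate}
\end{corollary}

The lattice $\FL(\mathbf2+\mathbf2)$, freely generated by two two-element
chains, is tame and fails the ACC \cite{Ro58,RW79}. So it detects
join-semidistributivity in the same way that $\FL(3)$ detects lower
boundedness:

\begin{corollary}
A finite lattice $A$ is join-semidistributive if{f}
$A\otimes\FL(\mathbf2+\mathbf2)$ is a lattice.
\end{corollary}

Cases (c) and (d) of Theorem~\ref{T:main} occur with both factors infinite.

\begin{example}
Let $R$ be the sublattice of $\FL(3)$ generated by the herringbone
$\langle x,y,c\rangle$ of Lemma~\ref{L:F3}. By A.~Kostinsky's theorem
\cite[Chapter~V]{FJN95}, finitely generated sublattices of free lattices
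are projective, and hence finitely presented. Put $p_0=x\wedge c$,
$q_0=y\wedge c$, and
\[
 p_{n+1}=(x\vee q_n)\wedge c,\qquad q_{n+1}=(y\vee p_n)\wedge c.
\]
Then $R$ consists of $c$, $x\vee c$, $y\vee c$, $x\vee y$, and the six
increasing sequences $p_n$, $q_n$, $p_n\wedge q_n$, $p_n\vee q_n$,
$x\vee p_n$, and $y\vee q_n$. So $R$ is join-semidistributive, satisfies
the DCC, and fails the ACC. Let $R^{\mathrm d}$ be its dual. By
Theorem~\ref{T:main}, $R\otimes R$, $R^{\mathrm d}\otimes R^{\mathrm d}$,
and $M_3\otimes R^{\mathrm d}$ are lattices, while $R\otimes R^{\mathrm d}$
and $M_3\otimes R$ are not.
\end{example}

\section{Discussion}\label{S:disc}

By Chornomaz's example, Theorem~\ref{T:main} does not extend to arbitrary
lattices. Its first equivalence does extend to every lattice in which each
finite subset lies in a finitely presented sublattice. Call such a lattice
\emph{locally finitely presented}. Examples are the locally finite
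lattices, the sublattices of free lattices, and the free lattices over
arbitrary posets.

\begin{corollary}
Let $A$ and $B$ be locally finitely presented lattices with zero. If
$A\otimes B$ is a lattice, then it is capped, and
\[
 \Conc(A\otimes B)\cong\Conc A\otimes\Conc B.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{P:GW}(ii) and Theorem~\ref{T:main}, $A'\otimes B'$ is
capped for all finitely presented sublattices $A'\subseteq A$ and
$B'\subseteq B$ containing the zeros. Cappedness passes to directed unions
in either factor \cite[Proposition~4.6]{GW99}. Now apply
Proposition~\ref{P:GW}(i).
\end{proof}

Rival and Wille \cite{RW79} found a six-element poset whose free lattice is
tame and contains every tame free lattice over a finite poset. Our results
describe the ideals of a general tame lattice, but they do not give a
comparable description of its elements.

\begin{problem}
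Does every tame lattice have a congruence of finite index all of whose
classes embed into the lattice of Rival and Wille?
\end{problem}

The proof of Theorem~\ref{T:acc} uses an ultrapower, so it does not say
where a herringbone is to be found.

\begin{problem}
Is there an absolute constant $n$ such that, whenever the free lattice over
a finite partial lattice fails the ACC, it has a herringbone given by terms
with at most $n$ alternations of joins and meets?
\end{problem}

\end{document}
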